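\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{egs}{Examples}

\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Gil}{\mathsf{G}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\e}[1]{\varepsilon(#1)}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vM}{\mathcal{M}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\Alph}{\mathbb{A}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
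\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\si}{\sigma}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\Implies}{\ensuremath{\Rightarrow}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\newenvironment{rlist}
{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}
{\end{enumerate}}
\newenvironment{alist}
{\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}\begin{enumerate}}
{\end{enumerate}}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov exponents of operator cocycles]{On The Lyapunov
Exponents Of Quantum Stochastic Operator Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicative ergodic theorem is studied for matrix cocycles
driven by quantum noise. It holds for all cocycles over a given noise
if and only if the state of the noise is a trace, and it fails for
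some Markov-regular contraction cocycles on Fock space. In the tracial
case multiplicities need not be integers. The possible values of the
number of exponents above a given level are determined exactly: as
with the Jones index, they consist of a discrete series and an
interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fock_+$ be the symmetric Fock space over $L^2(\Real_+;\noise)$,
for a Hilbert space $\noise$, and let $\si$ be the CCR flow, ampliated
to $B(\Comp^d \ot \Fock_+)$. By a \emph{cocycle} we mean a strongly
continuous adapted family of bounded operators $X = (X_t)_{t \ges 0}$
such that
\begin{equation} \label{cocycle}
X_0 = I \quad \text{and} \quad X_{r+t} = \si_r(X_t) X_r \quad
\text{for all } r,t \ges 0.
\end{equation}
Locally bounded solutions of the Hudson-Parthasarathy equation $dX_t =
F X_t \, d\Lambda_t$ are of this kind (\cite{HuP,Lin}), so cocycles
are the quantum counterpart of the solutions of linear stochastic
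differential equations. Wills showed that a Markov-regular contraction
cocycle whose associated semigroups generate a commutative von Neumann
algebra has a polar decomposition into cocycles (\cite{Wil}). Without
that hypothesis the positive part $|X_t|$ is usually not a cocycle,
even when the noise is classical. For classical noise what takes its
place is the theorem of Oseledets (\cite{Ose}): $|X_t|^{1/t}$
converges as $t \to \infty$, and the limit has $d$ nonrandom
eigenvalues, whose logarithms are the Lyapunov exponents.

In this paper we determine what becomes of this theorem when the
entries of $X_t$ do not commute. There are two main results. The first
concerns existence of the limit. For products of independent copies of
a matrix over a noncommutative probability space $(\vN,\varphi)$, the
limit exists for all matrices \emph{if and only if $\varphi$ is a
trace} (Theorem~\ref{dichotomy}). It can also fail to exist for a
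Hudson-Parthasarathy equation whose coefficient $F$ is a finite matrix
(Theorem~\ref{Fock converse}).

The second result concerns multiplicities. For $d \ges 2$ put $a_0 =
0$ and $a_{n+1} = (d-a_n)^{-1}$. This sequence increases to $a_\infty
= \frac12 (d - \sqrt{d^2-4})$, and we set
\begin{equation} \label{Jd}
J_d = \{a_n : n \ges 0\} \cup [a_\infty, d-a_\infty] \cup
\{d-a_n : n \ges 0\}.
\end{equation}
Thus $J_2 = \{0, \frac12, \frac23, \frac34, \ldots, 1, \ldots,
\frac54, \frac43, \frac32, 2\}$. For tracial noise, \emph{the number
of Lyapunov exponents above any level belongs to $J_d$, and every
element of $J_d$ occurs} (Theorems~\ref{quantised}
and~\ref{all values}). Up to weak closure there is no other constraint
on the distribution of the exponents (Theorem~\ref{closure}). So $J_d$
replaces the set $\{0,1,\ldots,d\}$ of the classical theorem. For
example a $2 \times 2$ cocycle always has pure point Lyapunov
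spectrum, but it may have infinitely many exponents.

The closest earlier work is that of Haagerup and Schultz (\cite{HS2}),
who proved that $|T^n|^{1/n}$ converges for each $T$ in a finite von
Neumann algebra. Existence of the limit for tracial noise is a direct
consequence of their theorem; the converse, and the results on
multiplicities, are what is new here. Bowen, Hayes and Lin
(\cite{BHL}) treat the situation opposite to ours, in which the noise
is classical and $\Mat_d$ is replaced by a semifinite von Neumann
algebra. Kargin (\cite{Kar}) treats freely independent factors. In
neither setting are multiplicities quantised. The restriction
to $J_d$ arises because the past and the future of the noise commute,
and are linked only through $\Comp^d$.

\subsection{Notational conventions}

We write $\Mat_d = B(\Comp^d)$, $P^\perp = I-P$, and $\e{f}$ for
exponential vectors, and suppress the tensor symbol between vectors.
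For a vector $x$, $E_x$ is the map $u \mapsto ux$ and $E^x$ is its
adjoint. If $\tau$ is a tracial state then $\Tr$ denotes its tensor
product with the unnormalised trace of $\Mat_d$, so that $\Tr I = d$.
Convergence of measures is weak convergence.

\section{Discrete cocycles and Poisson cocycles}

A \emph{noise} is a von Neumann algebra $\vN$ with a normal state
$\varphi$. Let $\Kil$ be the tensor product of a sequence of copies of
the GNS space, taken along the cyclic vector. For $D \in \Mat_d \ot
\vN$ let $D_j$ be the copy of $D$ whose entries lie in the $j$th copy
of $\vN$, and put
\[
D^{(n)} = D_n \cdots D_2 D_1, \qquad D^{(0)} = I.
\]
These operators act on $\Comp^d \ot \Kil$. For a unit vector $u \in
\Comp^d$ let $\mu^{D,u}_n$ be the distribution of $|D^{(n)}|^{1/n}$ in
the state $\ip{u}{\cdot\, u} \ot \varphi^{\ot n}$, and let $\mu^D_n$
be the sum of these measures over an orthonormal basis. If $\mu^D_n$
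converges then its limit $\mu^D$, which has mass $d$, is the
\emph{Lyapunov measure} of $D$. Thus $\mu^D(\{r\})$ is the
multiplicity of the exponent $\log r$, and $\mu^D(]r,\infty[)$ is the
number of exponents above $\log r$.

We shall use two ways of running $D^{(n)}$ on a random clock. For $0 <
c \les 1$ the \emph{$c$-dilution} of $D$ is the matrix $D \op I$ over
the noise $(\vN \op \Comp, c\varphi \op (1-c))$. The distribution of
$|(D \op I)^{(n)}|$ is the mixture of those of the $|D^{(k)}|$, with
$k$ binomial of parameters $n$ and $c$.

For the second, let $D \in \Mat_d \ot B(\noise)$ be a contraction and
let $\varphi$ be the state given by a unit vector $\omega \in \noise$.
Identify the $n$-particle space over $[0,t[$ with $L^2(\Delta^n_t) \ot
\noise^{\ot n}$, where $\Delta^n_t$ is the simplex of increasing
$n$-tuples in $[0,t[$. Then
\[
Y_t = \Bigl( \bigoplus_{n \ges 0} I_{L^2(\Delta^n_t)} \ot D^{(n)}
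\Bigr) \ot I_{\Fock_{[t,\infty[}}
\]
defines the pure-gauge contraction cocycle of~\cite[Example~5.3]{Lin}
and~\cite[Section~3]{Wil}, with the order of the factors reversed to
suit~\eqref{cocycle}. Let $W_t$ be the Weyl operator of $\omega
\ind_{[0,t[}$, and call $X_t = W_t^* Y_t W_t$ the \emph{Poisson
cocycle} of $(D,\omega)$. This is the usual construction of quantum
Poisson processes (\cite{FrM}).

\begin{lemma} \label{Poisson}
The Poisson cocycle is a Markov-regular contraction cocycle, with
stochastic generator
\[
F = \begin{bmatrix} E^\omega (D-I) E_\omega & E^\omega (D-I) \\
(D-I) E_\omega & D-I \end{bmatrix}.
\]
The distribution of $|X_t|$ in the state $u\e{0}$ is the mixture of
those of the $|D^{(k)}|$, with $k$ Poisson of mean $t$.
\end{lemma}

\begin{proof}
Both $W$ and $Y$ satisfy~\eqref{cocycle}, $W_r$ commutes with the
range of $\si_r$, and $\si_r(W_t)$ commutes with $Y_r$. Hence $X$
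satisfies~\eqref{cocycle}. For $x,y \in \noise$ the action of $W_t$ on
exponential vectors gives
\[
E^{\e{x\ind_{[0,t[}}} X_t E_{\e{y\ind_{[0,t[}}} = \exp t \bigl(
E^{\omega+x} (D-I) E_{\omega+y} + \ip{x}{y} \bigr),
\]
and these are the associated semigroups of the cocycle generated by
$F$. Finally the $k$-particle component of $W_t \e{0}$ is the constant
function $e^{-t/2} \omega^{\ot k}$ on $\Delta^k_t$, a set of volume
$t^k/k!$.
\end{proof}

\begin{lemma} \label{clock}
Let $\nu_t$ be either $\mu^{D \op I,u}_t$ \textup{(}$t \in
\Nat$\textup{)} for the $c$-dilution of $D$, or the distribution of
$|X_t|^{1/t}$ in the state $u\e{0}$ for the Poisson cocycle, in which
case put $c=1$. If $0 < s < s'$ then
\begin{align*}
\liminf_t \nu_t([0,(s')^c]) &\ges \liminf_n \mu^{D,u}_n([0,s]), \\
\limsup_t \nu_t([0,s^c]) &\les \limsup_n \mu^{D,u}_n([0,s']).
\end{align*}
In particular if $\mu^{D,u}_n \to \mu$ then $\nu_t$ converges to the
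image of $\mu$ under $r \mapsto r^c$.
\end{lemma}

\begin{proof}
Let $k$ be the binomial or Poisson variable. Apart from the
contribution of $k=0$, which tends to zero, $\nu_t([0,s^c])$ is the
expectation of $\mu^{D,u}_k([0,s^{ct/k}])$. Now use the fact that $k/t
\to c$ in probability.
\end{proof}

\section{Tracial noise}

In this section and the next all states are tracial. Passing to the
GNS representation, we may and do take them to be faithful. Fix $d
\ges 2$.

A \emph{complementary pair of dimension $p$} consists of tracial
noises $\vA$ and $\vB$, and projections $P \in \Mat_d \ot \vA$ and $Q
\in \Mat_d \ot \vB$, such that
\[
\Tr P = p, \quad \Tr Q = d-p \quad \text{and} \quad P \wedge Q = 0
\text{ in } \Mat_d \ot \vA \ot \vB.
\]
The pair is \emph{matricial} if $\vA$ and $\vB$ are full matrix
algebras. Exchanging $P$ and $Q$ changes $p$ to $d-p$. There is a
second symmetry.

\begin{lemma} \label{reflect}
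If there is a complementary pair of dimension $p > 0$ then there is
one of dimension $1/p$, which is matricial if the first is.
\end{lemma}

\begin{proof}
Consider the right Hilbert modules $\Hil = L^2(\vA)$ and $\Hil' =
P(\Comp^d \ot \Hil)$ over $\vA$, and $\Gil = L^2(\vB)$ and $\Gil' =
Q^\perp (\Comp^d \ot \Gil)$ over $\vB$. The unprimed modules have von
Neumann dimension $1$ and the primed ones have dimension $p$. Recall
that for a bounded module map the dimension of the domain is the sum
of those of the kernel and of the closure of the range.

Let $(e_i)$ be the standard basis of $\Comp^d$. Let $v_i : \Hil' \to
\Hil$ be the $i$th coordinate map, and define $w_i : \Gil \to \Gil'$
by $w_i \eta = Q^\perp (e_i \eta)$. The restriction of $Q^\perp$ to
the range of $P$ is then
\[
Z = \sum_i v_i \ot w_i : \Hil' \ot \Gil \to \Hil \ot \Gil'.
\]
It is injective since $P \wedge Q = 0$, and so has dense range, as
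both sides have dimension $p$ over $\vA \ot \vB$. Hence $Z^*$ is also
injective with dense range. Now $Z^* = (I \ot W)(V \ot I)$, where
\begin{align*}
V &: \Hil \to \Comp^d \ot \Hil', & V\xi &= \textstyle\sum_i e_i \,
v_i^* \xi, \\
W &: \Comp^d \ot \Gil' \to \Gil, & W(e_i \eta) &= w_i^* \eta.
\end{align*}
Since $\Hil'$ and $\Gil'$ are nonzero, $V$ is injective and $W$ has
dense range.

Give $\vA_1 = P(\Mat_d \ot \vA)P$ and $\vB_1 = Q^\perp (\Mat_d \ot
\vB) Q^\perp$ the tracial states $p^{-1} \Tr$. Let $P' \in \Mat_d \ot
\vA_1$ be the projection onto the closure of $\Ran V$, and $Q' \in
\Mat_d \ot \vB_1$ the projection onto $\ker W$. These spaces have
dimensions $1$ and $dp-1$ over $\vA$ and $\vB$, so with the new
normalisation $\Tr P' = 1/p$ and $\Tr Q' = d - 1/p$. Finally $I \ot W$
maps $\Ran P' \ot \Gil'$ onto a dense subspace of $\Hil' \ot \Gil$.
Both have dimension $p$ over $\vA \ot \vB$, so this restriction is
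injective, that is $P' \wedge Q' = 0$.
\end{proof}

\begin{propn} \label{pairs}
The dimension of any complementary pair lies in $J_d$. Each rational
element of $J_d$ is the dimension of a matricial pair.
\end{propn}

\begin{proof}
No dimension $p$ lies in $]a_0,a_1[ \; = \; ]0,1/d[$, since $1/p$ is
also a dimension and so is at most $d$. If a dimension $p$ lies in
$]a_n,a_{n+1}[$ with $n \ges 1$, then $d-1/p$ is a dimension lying in
$]a_{n-1},a_n[$. By induction all of these intervals are excluded, and
so are their images under $p \mapsto d-p$. This leaves $J_d$.

Starting from the trivial pair of dimension $0$, the two symmetries
produce matricial pairs of dimensions $a_n$ and $d-a_n$. For the
interval we use~\cite[Corollary~1.2]{GLS}: if $a$ and $b$ are positive
integers with $a_\infty \les a/b \les 1$, then there are $b \times a$
matrices $v_1,\ldots,v_d$ and $a \times b$ matrices $w_1,\ldots,w_d$
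for which $\sum v_i \ot w_i$ is invertible. The range of the column
$(v_i)$ and the kernel of the row $(w_i)$, both subspaces of $\Comp^d
\ot \Comp^b$, then form a matricial pair of dimension $a/b$. Since
$1/a_\infty = d-a_\infty$, Lemma~\ref{reflect} supplies the remaining
rationals.
\end{proof}

\begin{rem}
Lemma~\ref{reflect} is a version, for von Neumann dimension, of the
reflection functors of~\cite{BGP} for the Kronecker quiver. For
matrices it is an instance of the castling transform as used
in~\cite{GLS}; reflection functors on Hilbert spaces appear
in~\cite{EnW}. The recursion for $a_n$ is the one behind Jones'
restriction on the index of a subfactor (\cite{Jon}), and the numbers
$a_n/d$ occur in Popa's relative dimension set for a subfactor of
index $d^2$ (\cite{Pop}).
\end{rem}

We need two facts about an element $T$ of a von Neumann algebra with a
faithful normal tracial state. The first is~\cite[Theorems~1.1
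and~8.1]{HS2}, which applies since any such algebra has a
trace-preserving embedding in a II$_1$ factor. The second is due to
Brown; see~\cite[Proposition~2.24]{HS1}. Brown measures of
compressions are computed in the compressed algebra.
\begin{itemize}
\item[(HS)]
$|T^n|^{1/n}$ converges strongly to an operator $L_T$. For $r>0$ the
projection $P = \ind_{[0,r]}(L_T)$ is $T$-invariant, and the Brown
measures of $PTP$ and $P^\perp T P^\perp$ are concentrated on $\{|z|
\les r\}$ and $\{|z| > r\}$ respectively.
\item[(B)]
If $R$ is a $T$-invariant projection then the Brown measure of $T$ is
the average of those of $RTR$ and $R^\perp T R^\perp$, weighted by the
traces of $R$ and $R^\perp$.
\end{itemize}

\begin{thm} \label{quantised}
Let $\vN$ be a tracial noise and $D \in \Mat_d \ot \vN$. Then
$|D^{(n)}|^{1/n}$ converges strongly, and
\[
\mu^D(]r,\infty[) \in J_d \quad \text{for all } r \ges 0.
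\]
\end{thm}

\begin{proof}
Let $\vM_-$ and $\vM_+$ be the tensor products of copies of $\vN$
indexed by $j \les 0$ and $j \ges 1$. Form the crossed product of
$\vM_- \ot \vM_+$ by the shift, with its canonical trace, and let $S$
be the implementing unitary, so that $S D_j S^* = D_{j+1}$. For $T =
S^* D_1$ we have
\[
T^n = S^{-n} D_n \cdots D_1 = D_0 D_{-1} \cdots D_{1-n} S^{-n}.
\]
Hence $|T^n| = |D^{(n)}| \in \Mat_d \ot \vM_+$ and $|T^{*n}| \in
\Mat_d \ot \vM_-$. By~(HS) the limit exists and equals $L_T$. Moreover
$L_T$ and $L_{T^*}$ have the same distribution $\mu^D$ under $\Tr$,
because $|T^n|$ and $|T^{*n}|$ have the same distribution.

Fix $r>0$ and put
\[
P = \ind_{[0,r]}(L_T) \in \Mat_d \ot \vM_+, \qquad
Q = \ind_{]r,\infty[}(L_{T^*}) \in \Mat_d \ot \vM_-.
\]
Then $\Tr Q = \mu^D(]r,\infty[) = d - \Tr P$. By~(HS) for $T^*$, the
projection $Q$ is $T$-invariant and the Brown measure of $QTQ =
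(QT^*Q)^*$ is concentrated on $\{|z|>r\}$. So $R = P \wedge Q$ is
$T$-invariant. If it were nonzero then~(B), applied to $PTP$ and to
$QTQ$, would show that the Brown measure of $RTR$ is concentrated on
each of two disjoint sets. Thus $P$ and $Q$ are a complementary pair,
and Proposition~\ref{pairs} applies. The case $r=0$ follows since
$J_d$ is closed.
\end{proof}

\begin{cor} \label{atoms}
The top exponent has multiplicity at least $1/d$. The continuous part
of $\mu^D$ has mass at most $\sqrt{d^2-4}$, so $\mu^D$ is purely
atomic if $d=2$.
\end{cor}

\begin{proof}
The least positive element of $J_d$ is $1/d$; let $r$ increase to the
top of the support of $\mu^D$. The mass of the continuous part is the
Lebesgue measure of the range of $r \mapsto \mu^D(]r,\infty[)$, which
is at most $d - 2a_\infty$.
\end{proof}

\begin{rem}
For commutative noise the link between Lyapunov exponents and
Fuglede-Kadison determinants in a crossed product is studied
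in~\cite{Den}.
\end{rem}

\section{Cocycles with prescribed multiplicities}

For projections $P,Q \in \Mat_d \ot \vN$ put
\[
\kappa(P,Q) = \bigl( 1 - \norm{P_2^\perp Q_1}^2 \bigr)^{1/2},
\]
where subscripts label copies of $\vN$ as before. Thus $\norm{P_{j+1}
\xi} \ges \kappa(P,Q) \norm{\xi}$ for $\xi \in \Ran Q_j$. If $\vN$ is
finite-dimensional and $\Tr P = \Tr Q$, then $\kappa(P,Q) > 0$ exactly
when $P^\perp$ and $Q$ are a complementary pair. The next lemma adapts
the familiar invariant cone argument for dominated splittings.

\begin{lemma} \label{cone}
Suppose that $DP = QD$, that $\norm{D\xi} \ges a \norm{\xi}$ for $\xi
\in \Ran P$, and that $\norm{DP^\perp} \les b$. If $0 < \kappa \les
\kappa(P,Q)$ and $b < a\kappa^2/8$, then
\[
\mu^D([a\kappa/2, \infty[) = \Tr P \quad \text{and} \quad
\mu^D([0,4b/\kappa]) = d - \Tr P.
\]
\end{lemma}

\begin{proof}
Let $C_j = \{\xi : \norm{P_j \xi} \ges \kappa \norm{\xi}/2\}$. Since
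$\kappa \les 1$, the triangle inequality gives
\begin{equation} \label{enter}
\eta \in \Ran Q_j, \quad \norm{\zeta} \les \kappa \norm{\eta}/3
\quad \Implies \quad \eta + \zeta \in C_{j+1}.
\end{equation}
For any $\xi$ write $D_j \xi$ as the orthogonal sum of $\eta = D_j P_j
\xi$ and $\zeta = D_j P_j^\perp \xi$. If $\xi \in C_j$ then
$\norm{\eta} \ges a\kappa \norm{\xi}/2$ and $\norm{\zeta} \les b
\norm{\xi}$, so $D_j \xi \in C_{j+1}$ and $\norm{D_j \xi} \ges a\kappa
\norm{\xi}/2$. Hence $D^{(n)}$ is bounded below by $(a\kappa/2)^n$ on
$\Ran P_1$, and so $\mu^D_n([a\kappa/2,\infty[) \ges \Tr P$.

The projection onto $\ker P_{n+1} D^{(n)}$ has trace at least $d - \Tr
P$. Take $\xi$ in this kernel and put $\xi_j = D^{(j)} \xi$. By the
above no $\xi_j$ with $j \les n$ is a nonzero element of $C_{j+1}$.
Writing $\xi_j = D_j \xi_{j-1} = \eta + \zeta$, we see
from~\eqref{enter} that either $\xi_j = 0$ or $\norm{\eta} <
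3\norm{\zeta}/\kappa$. In both cases $\norm{\xi_j} \les (4b/\kappa)
\norm{\xi_{j-1}}$, and so $\mu^D_n([0,4b/\kappa]) \ges d - \Tr P$.

The two intervals are closed, so both inequalities pass to the limit.
They are also disjoint, which forces equality.
\end{proof}

\begin{lemma} \label{flags}
Let $p_1 \les p_2 \les \cdots$ be rational elements of $J_d$. There
are a tracial noise $\vN$, projections $P^1 \les P^2 \les \cdots$ and
a unitary $U$ in $\Mat_d \ot \vN$ such that
\[
\Tr P^j = p_j \quad \text{and} \quad \kappa_j := \kappa(P^j, U P^j
U^*) > 0 \quad \text{for all } j.
\]
For a finite sequence $\vN$ may be taken to be a matrix algebra.
\end{lemma}

\begin{proof}
Let $\mathcal{U}$ be the UHF algebra with stages $\Mat_{k!}$, and let
$G$ be the unitary group of $\Mat_d \ot \mathcal{U}$. Choose
increasing projections $R^j$ of trace $p_j$, each lying in a finite
stage. The set
\[
O_j = \{(V,W) \in G^2 : \kappa(V R^j V^*, W R^j W^*) > 0\}
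\]
is open for the norm topology. Within a finite stage the condition
$\kappa(P,Q) > 0$ says that $\det(Q_1 P_2 Q_1 + Q_1^\perp) \neq 0$, so
$O_j$ is given there by the nonvanishing of a real-analytic function
on a connected manifold. By Proposition~\ref{pairs} this function is
not identically zero once the stage is large enough. Hence $O_j$ is
dense in all large stages, and so in $G^2$. By Baire's theorem there
is a point $(V,W)$ in every $O_j$, which for a finite sequence can be
taken in a finite stage. Put $P^j = V R^j V^*$ and $U = WV^*$, and let
$\vN$ be that stage, or the weak closure of $\mathcal{U}$ in its
tracial representation.
\end{proof}

Given such data, and numbers $1 \ges c_1 > c_2 > \cdots > 0$, put $P^0
= 0$ and
\begin{equation} \label{pinched}
D = U \sum_j c_j (P^j - P^{j-1}).
\end{equation}
This is a contraction. If $c_{j+1} < c_j \kappa_j^2/8$ then
Lemma~\ref{cone} applies with $P = P^j$, $Q = UP^jU^*$, $a = c_j$ and
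$b = c_{j+1}$.

\begin{thm} \label{all values}
For each $p \in J_d$ there is a $d \times d$ contraction $D$ over a
tracial noise such that $\mu^D(]0,\infty[) = p$.
\end{thm}

\begin{proof}
By~\eqref{Jd}, $p$ is the limit of a nondecreasing sequence $(p_j)$ of
rational elements of $J_d$. Define $D$ by~\eqref{pinched}, with
$c_{j+1} < c_j \kappa_j^2/8$ for all $j$. Then $\mu^D([c_j \kappa_j/2,
\infty[) = p_j$, and $c_j \to 0$.
\end{proof}

\begin{thm} \label{closure}
Let $\mu$ be a measure on $[0,1]$ of mass $d$. The following are
equivalent\textup{:}
\begin{rlist}
\item
$\mu(]r,1]) \in J_d$ for all $r \in [0,1]$.
\item
$\mu$ is a limit of Lyapunov measures of invertible $d \times d$
contractions over finite-dimensional tracial noises.
\item
$\mu$ is a limit of Lyapunov measures of $d \times d$ contractions
over tracial noises.
\end{rlist}
\end{thm}

\begin{proof}
(i \Implies\ ii) The rationals are dense in $J_d$, so we may assume
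that $\mu = \sum_{j=1}^k (p_j - p_{j-1}) \delta_{s_j}$, where $0 = p_0
< \cdots < p_k = d$ are rational elements of $J_d$ and $1 \ges s_1 >
\cdots > s_k > 0$. Define $D$ by~\eqref{pinched} with $c_j = s_j^m$,
and let $\kappa = \min \kappa_j$. For large $m$ the intervals $[\kappa
s_j^m/2, 4 s_j^m/\kappa]$ are disjoint. Lemma~\ref{cone}, together
with the fact that $\mu^D$ is supported in $[s_k^m, s_1^m]$, shows
that $\mu^D$ gives mass $p_j - p_{j-1}$ to the $j$th of them. By
Lemma~\ref{clock} the Lyapunov measure of the $(1/m)$-dilution of $D$
gives that mass to
\[
[(\kappa/2)^{1/m} s_j, \, (4/\kappa)^{1/m} s_j].
\]
Now let $m \to \infty$.

\medskip\noindent
(ii \Implies\ iii) is trivial.

\medskip\noindent
(iii \Implies\ i) Since $J_d$ is closed, Theorem~\ref{quantised} gives
this when $r$ is not an atom of $\mu$. The remaining $r$ follow by
right continuity.
\end{proof}

\section{Nontracial noise}

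Let $\psi$ be a state on $\Mat_2$ other than the trace. Its
eigenvalues form a probability measure on $\{0,1\}$ whose entropy $H$
is less than one bit. For $\ell \in \Nat$ let $\pi$ be the product
measure on the alphabet $\Alph = \{0,1\}^\ell$. We identify
$\Mat_2^{\ot \ell}$ with $B(l^2(\Alph))$ in such a way that $\psi^{\ot
\ell}$ has diagonal density $\pi$.

Because $H<1$, a typical word can be compressed one letter at a time,
and the successive stages form a chain of distinct words. We shall
make $D^{(n)}$ act along each such chain as a bidiagonal matrix, whose
smallest singular value depends on the arithmetic of a parameter.

\begin{propn} \label{family}
For some $\ell \ges 8$ and $d \in \Nat$ there are a unit vector $u \in
\Comp^d$ and a continuous periodic map $\Real \to \Mat_d \ot
\Mat_2^{\ot \ell}$, $\theta \mapsto D_\theta$, such that, for the
state $\psi^{\ot \ell}$,
\begin{alist}
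\item
$\liminf_n \mu_n^{D_\theta,u}([0,\frac18]) \ges \frac34$ if $\theta$
is rational\textup{;}
\item
$\limsup_n \mu_n^{D_\theta,u}([0,\frac14]) \les \frac13$ if $\theta$
is a quadratic irrational.
\end{alist}
\end{propn}

\begin{proof}
\emph{Step 1: compression.} Let $\Alph_+$ be the support of $\pi$. By
Kraft's inequality there is a binary code $c$ on $\Alph_+$ in which
$c(a)$ has length $l(a) = 1 + \lfloor -\log_2 \pi(a) \rfloor$ and no
codeword is a suffix of another; this is Shannon's code read
backwards. Put $b = \ell-7$, and call an element of $\{0,1\}^b$ a
\emph{digit}. We read codewords and strings of digits as binary
integers. If $y$ is a string of $m \ges 0$ digits and $a \in \Alph_+$,
let
\[
y * a = 2^{l(a)} y + c(a), \quad \text{written as a string of $m+1$
digits},
\]
leaving $y*a$ undefined if this integer is too large. By the suffix
property $y*a$ determines both $a$ and $y$.

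For a word $w = w_1 w_2 \cdots$ over $\Alph_+$ let $y_0$ be the empty
string, and let $y_j = y_{j-1} * w_j$ for as long as this is defined.
All of the $y_j$ are defined provided that $\sum_{i \les m} l(w_i)
\les bm$ for all $m$. If the letters are independent with law $\pi$
then this sum is at most $m + \Sigma_{\ell m}$, where $\Sigma_k$ is a
sum of $k$ independent copies of a random variable that has mean $H$
and does not depend on $\ell$. By the strong law of large numbers we
may fix $\ell$ so large that $\ell(1+H)/2 \les \ell-8$, and that with
probability at least $\frac34$ we have $\Sigma_k \les k(1+H)/2$ for
all $k \ges \ell$. Then
\begin{equation} \label{compressible}
\text{all of the $y_j$ are defined with probability at least }
\tfrac34.
\end{equation}

Call the $2^{\ell-5} = 4 \cdot 2^b$ least likely letters of $\Alph$
\emph{special}. Their total probability is at most $\frac1{32}$. Label
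them $x$, $\bar x$, $x'$ and $\bar x'$, where $x$ runs through the
digits. For a nonempty string of digits $y = x_1 \cdots x_m$ let $[y]$
be the word $x_1 \cdots x_{m-1} \bar x_m$, and let $[y]'$ be the same
word with a prime on its first letter. No word has more than one
prefix of these forms.

\medskip\noindent
\emph{Step 2: the matrix.} Consider a finite automaton whose
transitions carry an input letter, an output letter and a complex
weight. It defines the matrix
\[
\sum_{\text{transitions}} \text{weight} \cdot
|\text{target}\rangle\langle\text{source}| \ot
|\text{output}\rangle\langle\text{input}|,
\]
and the entries of the $n$-fold product of this matrix are sums, over
paths of length $n$, of products of weights.

Let $\mathcal{L}_1$ be the set of (input, output) pairs $([y],[y]')$,
and $\mathcal{L}_2$ the set of pairs $([y]a, [y*a]')$, with $y$
nonempty. These are disjoint regular languages over $\Alph \times
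\Alph$: for each $a$, checking $y*a$ against $y$ only involves
comparing two bit strings at a fixed offset. Their union is
prefix-free. Take a deterministic automaton that recognises and
distinguishes them, with initial state $i_1$, in which every state
lies on an accepting path. Its accepting states have no outgoing
transitions, and $i_1$ has no incoming ones, since a primed output
occurs only in first position. Call the other states \emph{internal}.

Put $z = e^{2\pi i\theta}$ and
\[
\gamma_m = 2 - z^m - \bar z^m + 16^{-m} \ges 16^{-m}.
\]
Make four copies of the internal states, indexed by $\lambda = 1, z,
\bar z, \frac1{16}$. Give weight $\lambda$ to each transition into,
within or out of the corresponding copy, and multiply the weights of
the transitions from $i_1$ into the four copies by $2,-1,-1,1$
respectively. Give weight $\gamma_1$ to transitions from $i_1$
directly to an accepting state. Now multiply the weight of each
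accepting transition by $2$ for $\mathcal{L}_1$ and by $-1$ for
$\mathcal{L}_2$, and merge the accepting states into a single state
$f$. A pair of length $m$ in $\mathcal{L}_1$ or $\mathcal{L}_2$ then
leads from $i_1$ to $f$ with total weight $2\gamma_m$ or $-\gamma_m$
respectively.

Add a state $i_0$, with a transition to $f$ of weight $-\gamma_1$ and
label $(a,[y_0 * a]')$ whenever $y_0 * a$ is defined. Finally, for
each $a \in \Alph$ add a loop at $f$ with label $(a,a)$, of weight
$2^{-8}$ if $a$ is special and $1$ otherwise. Let $D = D_\theta$ be
the resulting matrix and let $u = i_0$.

Fix $w \in \Alph_+^n$. For those $j \les n$ for which $y_j$ is defined
we have distinct basis vectors
\[
\xi_0 = i_0 \ot w, \quad
\xi_j = i_1 \ot [y_j] w_{j+1} \cdots w_n, \quad
\zeta_j = f \ot [y_j]' w_{j+1} \cdots w_n \quad (j \ges 1).
\]
Let $\rho_j = 2^{-8k}$, where $k$ is the number of special letters
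among $w_{j+1}, \ldots, w_n$. We claim that
\begin{align}
D^{(n)} \xi_j &= 2 \gamma_j \rho_j \zeta_j - \gamma_{j+1} \rho_{j+1}
\zeta_{j+1} && (0 \les j < n), \label{columns} \\
D^{(n)*} \zeta_j &= \rho_j \bigl( 2\gamma_j \xi_j - \gamma_j \xi_{j-1}
+ 2^{-8j} \zeta_j \bigr) && (1 \les j \les n), \label{rows}
\end{align}
where in~\eqref{columns} the first term is omitted if $j=0$, and the
second if $y_{j+1}$ is undefined.

For $j=0$, \eqref{columns} is immediate. For $j \ges 1$ the only
prefixes of the input that occur in $\mathcal{L}_1$ and
$\mathcal{L}_2$ are $[y_j]$ and $[y_j] w_{j+1}$. Moreover a path from
$i_1$ that has read a barred letter and one further letter cannot be
at an internal state, so all paths of length $n$ end at $f$.
For~\eqref{rows}, note that transitions out of internal states have
unprimed output, so a path contributing to $\zeta_j$ starts at $f$,
$i_0$ or $i_1$. The path starting at $f$ gives the last term. The
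others first reach $f$ at step $j$, and since $y_j$ determines
$y_{j-1}$ and $w_j$ they come from $\xi_j$ or $\xi_{j-1}$.

Note also that $\mu_n^{D,u}$ is the average over $w$, with respect to
$\pi^{\ot n}$, of the distribution of $|D^{(n)}|^{1/n}$ in the state
$i_0 \ot w$.

\medskip\noindent
\emph{Step 3: proof of} (a). Let $q$ be the denominator of $\theta$,
let $n \ges q$, and let $m$ be the multiple of $q$ with $n-q < m \les
n$. Then $\gamma_m = 16^{-m}$. Given $w \in \Alph_+^n$ put $\xi = \sum
2^{-j} \xi_j$, summed over those $j<m$ for which $y_j$ is defined.
By~\eqref{columns} the sum $D^{(n)} \xi$ telescopes, to $0$ or to
$-2^{1-m} \gamma_m \rho_m \zeta_m$. So the spectral projection $R =
\ind_{[0,8^{-n}]}(|D^{(n)}|)$ satisfies $\norm{R^\perp \xi} \les 8^n
16^{q-n}$, and
\[
1 = \ip{\xi_0}{\xi} \les \norm{R\xi_0} \, \norm{\xi} + 16^q 2^{-n}.
\]
As $\norm{\xi}^2 \les \frac43$ we get $\norm{R\xi_0}^2 \ges \frac34 -
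o(1)$, uniformly in $w$.

\medskip\noindent
\emph{Step 4: proof of} (b). A quadratic irrational is badly
approximable, so $\gamma_j \ges \delta j^{-2}$ for some $\delta > 0$.
Say that $w \in \Alph_+^{n+1}$ is \emph{good} if $y_{n+1}$ is defined,
at most $n/16$ of its letters are special, and $w_{n+1}$ is not
special. By~\eqref{compressible} and the law of large numbers, the
probability that $w$ is not good is at most $\frac14 + \frac1{32} +
o(1)$.

Let $w$ be good, and define $\xi_j$, $\zeta_j$ and $\rho_j$ using
length $n+1$, so that $\rho_j \ges 2^{-n/2}$. Let $\eta$ be a unit
vector in the range of $R = \ind_{[0,4^{-n}]}(|D^{(n)}|)$. Put $\eta'
= \eta \ot w_{n+1}$ and $\alpha_j = \ip{\xi_j}{\eta'}$. Then
$\norm{D^{(n+1)} \eta'} \les \norm{D} 4^{-n}$, and so~\eqref{rows}
gives
\[
|2\alpha_j - \alpha_{j-1}| \les \gamma_j^{-1} \bigl( 2^{-8j} +
2^{n/2} \norm{D} 4^{-n} \bigr) \les 16^{-j} + \delta^{-1} \norm{D} j^2
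2^{-3n/2}.
\]
Also $\alpha_{n+1} = 0$, because $[y_{n+1}]$ ends in a special letter.
Therefore
\[
|\alpha_0| = \Bigl| \sum_{j=1}^{n+1} 2^{j-1} (\alpha_{j-1} -
2\alpha_j) \Bigr| \les \frac1{14} + O(n^2 2^{-n/2}).
\]
Since $\eta$ was arbitrary, this bounds $\norm{R(i_0 \ot w_1 \cdots
w_n)}$, uniformly in good $w$. The upper limit in~(b) is thus at most
$\frac1{196} + \frac14 + \frac1{32} < \frac13$.
\end{proof}

Dividing by a constant, we may assume that each $D_\theta$ is a
contraction, at the cost of replacing $\frac18$ and $\frac14$ by some
numbers $0 < s < s'$.

\begin{cor} \label{diverge}
Fix $0 < c \les 1$ and let $\nu^\theta_t$ be the measures of
Lemma~\ref{clock} for the $c$-dilution of $D_\theta$. Then for some
$\theta$ they do not converge as $t \to \infty$. If $\psi$ is pure the
same holds for the Poisson cocycle of $D_\theta$.
\end{cor}

\begin{proof}
Choose $s < s_1 < s_2 < s'$, and a continuous $g : \Real_+ \to [0,1]$
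that equals $1$ on $[0,s_1^c]$ and vanishes outside $[0,s_2^c]$. The
function $h_t(\theta) = \int g \, d\nu^\theta_t$ is continuous in
$\theta$, being a uniformly convergent sum of continuous functions. By
Proposition~\ref{family} and Lemma~\ref{clock}, for each $k \in \Nat$
the open sets
\[
\bigcup_{t>k} \{h_t > \tfrac23\} \quad \text{and} \quad
\bigcup_{t>k} \{h_t < \tfrac12\}
\]
contain the rationals and the quadratic irrationals respectively. By
Baire's theorem some $\theta$ lies in all of them.
\end{proof}

\begin{thm} \label{dichotomy}
Let $(\vN,\varphi)$ be a noise. The following are
equivalent\textup{:}
\begin{rlist}
\item
$\varphi$ is a trace.
\item
$|D^{(n)}|^{1/n}$ converges strongly on $\Comp^d \ot \Kil$ for all $d$
and all $D \in \Mat_d \ot \vN$.
\item
$\mu^{D,u}_n$ converges for all $d$, all $D \in \Mat_d \ot \vN$ and
all unit vectors $u \in \Comp^d$.
\end{rlist}
\end{thm}

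\begin{proof}
(i \Implies\ ii) is contained in Theorem~\ref{quantised} (for $d=1$
apply it to $D \op 0$), and (ii \Implies\ iii) is clear.

\medskip\noindent
(iii \Implies\ i) First note that if $\varphi$ is tracial on every
${}^*$-subalgebra isomorphic to $\Mat_2$, unital or not, then it is a
trace. Indeed it then vanishes on partial isometries of square zero.
By polar decomposition and the spectral theorem it vanishes on $p \vN
p^\perp$ for each projection $p$. So $\varphi(px) = \varphi(pxp) =
\varphi(xp)$ for all $x \in \vN$, and the projections have norm dense
span.

Suppose then that $\varphi$ is not a trace. There is a copy of
$\Mat_2$ in $\vN$, with unit $p$ say, on which $\varphi = \varphi(p)
\psi$ with $\varphi(p) > 0$ and $\psi$ not tracial. Take $\ell$ as in
Proposition~\ref{family}. On the subalgebra $\Mat_2^{\ot \ell} \op
\Comp (I - p^{\ot \ell})$ of $\vN^{\ot \ell}$ the state $\varphi^{\ot
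\ell}$ is $c \psi^{\ot \ell} \op (1-c)$, where $c = \varphi(p)^\ell$.
By Corollary~\ref{diverge} there are a unit vector $u$ and a finite
sum
\[
C = \sum_{i=1}^k m_i \ot x_{i1} \ot \cdots \ot x_{i\ell} \in \Mat_d
\ot \vN^{\ot \ell}
\]
for which $\mu^{C,u}_n$ does not converge.

It remains to pass from $\vN^{\ot \ell}$ to $\vN$. Define rectangular
matrices over $\vN$ as follows: $Z^1$ is the column $(m_i \ot
x_{i1})_i$, $Z^\ell$ is the row $(I \ot x_{i\ell})_i$, and $Z^j$ is
the diagonal matrix $(I \ot x_{ij})_i$ for $1<j<\ell$. Let $D$ be the
block matrix on $\Comp^d \op (\Comp^{dk})^{\op(\ell-1)}$ that maps
summand $j-1$ to summand $j$ by $Z^j$, the summands being numbered
from $0$ modulo $\ell$. Then $D^{(\ell n)}$ is block diagonal, and its
block on $\Comp^d$ is $C^{(n)}$. So $\mu^{D,u}_{\ell n}$ is the image
of $\mu^{C,u}_n$ under $r \mapsto r^{1/\ell}$, and~(iii) fails.
\end{proof}

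\begin{rem}
Voiculescu found an operator $T$ on $l^2$ for which $|T^n|^{1/n}$ has
no strong limit (\cite[Example~8.4]{HS2}), so with an
infinite-dimensional initial space convergence can fail without any
noise. In Theorem~\ref{dichotomy} the initial space is
finite-dimensional, and the noise may be a single two-level system in
a faithful state as close to the trace as we please.
\end{rem}

\section{The limit of the positive part}

We now return to Fock space. For a cocycle $X$ on $\Comp^d \ot
\Fock_+$ let $\vN_X$ be the von Neumann algebra on $\Fock_{[0,1[}$
generated by the matrix entries of $X_1$, and call $X$ \emph{tracial}
if the vacuum state is a trace on $\vN_X$. This includes the classical
case, in which $\vN_X$ is commutative. The factorisation of $\Fock_+$
over the intervals $[j-1,j[$ identifies the space $\Kil$ of the noise
$\vN_X$ with a subspace $\Kil_X$ of $\Fock_+$ containing the vacuum,
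and identifies $X_n$ with $(X_1)^{(n)}$.

\begin{thm} \label{Fock}
Let $X$ be a tracial cocycle on $\Comp^d \ot \Fock_+$, with $d \ges
2$. Then there is a positive operator $L$ on $\Comp^d \ot \Kil_X$ such
that
\[
|X_t|^{1/t} \xi \to L\xi \quad \text{as } t \to \infty, \text{ for all
} \xi \in \Comp^d \ot \Kil_X.
\]
The measure $\mu^X(B) = \sum_i \ip{e_i \e{0}}{\ind_B(L) e_i \e{0}}$
satisfies $\mu^X(]r,\infty[) \in J_d$ for all $r \ges 0$.
\end{thm}

\begin{proof}
Along the integers this is Theorem~\ref{quantised}. By the uniform
boundedness principle $M = \sup_{s \les 1} \norm{X_s}$ is finite. If
$1 \les n \les t < n+1$ then~\eqref{cocycle} gives $M^{-2} |X_{n+1}|^2
\les |X_t|^2 \les M^2 |X_n|^2$, and so by operator monotonicity
\[
A_t := M^{-1/t} |X_{n+1}|^{1/t} \les |X_t|^{1/t} \les M^{1/t}
|X_n|^{1/t} =: B_t.
\]
Since $x^\beta \to x$ uniformly on $[0,M]$ as $\beta \to 1$, both $A_t
\xi$ and $B_t \xi$ converge to $L\xi$. All of these operators are
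uniformly bounded, so $\norm{(|X_t|^{1/t} - A_t)\xi}^2$ is at most a
constant times $\ip{\xi}{(B_t - A_t)\xi}$, which tends to $0$.
\end{proof}

The final result shows that the trace cannot be dispensed with, and
that $J_d$ cannot be replaced by a smaller set, even for the best
behaved solutions of the Hudson-Parthasarathy equation.

\begin{thm} \label{Fock converse}
\textup{(a)} There is a Markov-regular contraction cocycle $X$, with
finite-dimensional initial space and finite-dimensional $\noise$, such
that for some unit vector $u$ the distribution of $|X_t|^{1/t}$ in the
state $u\e{0}$ has no limit as $t \to \infty$.

\textup{(b)} Let $d \ges 2$, and let $X$ run through the tracial
Markov-regular contraction cocycles with initial space $\Comp^d$. Then
$\mu^X(]0,\infty[)$ takes every value in $J_d$, and the closure of the
set of measures $\mu^X$ consists of the measures described in
Theorem~\ref{closure}.
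\end{thm}

\begin{proof}
(a) Apply Lemma~\ref{Poisson} and Corollary~\ref{diverge}, with $\psi$
pure and $\noise = l^2(\Alph)$.

\medskip\noindent
(b) Let $D$ be a contraction over a tracial noise $\vN$, let $\noise =
L^2(\vN)$ with trace vector $\omega$, and let $X$ be the Poisson
cocycle of $(D,\omega)$. The entries of $Y_1$ lie in $\bigoplus_n I
\ot \vN^{\ot n}$, on which $W_1 \e{0}$ gives a trace. Hence $X$ is
tracial, and $\mu^X = \mu^D$ by Lemma~\ref{clock}. Conversely $\mu^X =
\mu^{X_1}$ for any tracial cocycle. Now apply
Theorems~\ref{all values} and~\ref{closure}.
\end{proof}

\begin{egs}
(i) Let $\vN = \Mat_d$ and $D = d^{-1} \sum_{i,j} e_{ij} \ot e_{ij}$,
a rank one projection. Then $D_j D_{j+1} D_j = d^{-2} D_j$, so
$|D^{(n)}| = d^{1-n} D_1$. Hence $D$ and its Poisson cocycle have a
single finite exponent, $-\log d$, with multiplicity $1/d$. The first
bound in Corollary~\ref{atoms} is thus attained. Fractional values do
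not depend on $D$ being singular: by Lemma~\ref{cone}, for $0 < b <
1/(8d^2)$ the invertible matrix $D + bD^\perp$ also has exactly $1/d$
exponents in $[-\log 2d, 0]$.

(ii) Take $d=2$ and $p_j = j/(j+1)$ in the proof of
Theorem~\ref{all values}. The function $r \mapsto \mu^D(]r,\infty[)$
takes each of the values $p_j$, and by Theorem~\ref{quantised} it
takes no value between consecutive ones. So the Poisson cocycle is a
$2 \times 2$ contraction cocycle with infinitely many exponents
$\lambda_1 > \lambda_2 > \cdots$, where $\lambda_j$ has multiplicity
$1/(j(j+1))$, together with the exponent $-\infty$ of multiplicity
$1$.
\end{egs}

\begin{rems}
Two questions are not settled here. First, for $d \ges 3$
Theorem~\ref{closure} produces measures with a continuous part only as
limits, and we do not know whether $\mu^D$ itself can have one.
Second, the matrices constructed for Theorem~\ref{dichotomy} are not
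invertible, so its proof says nothing about invertible matrices over
nontracial noise.
\end{rems}

\end{document}
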